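\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Stars in a random graph with duplications]{Degree distribution of
a random graph with duplications by counting stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Backhausz and M\'ori studied a growing random graph in which every step
duplicates a random vertex and erases the edges of an independently
chosen one. They showed that the fraction of vertices having degree $d$
has an almost sure limit $c_d>0$, and that
$c_d\sim(e\pi)^{1/2}d^{1/4}e^{-2\sqrt d}$. We give a short proof of this
result. Copying creates, on average, as many stars as erasure removes
from the old graph. An induction then shows that the $r$th binomial
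moment of the degrees tends to $(r+1)!$, and these moments determine the
limit.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Random graphs that grow by copying vertices were proposed as models of
protein interaction networks; see Kim, Krapivsky, Kahng and Redner
\cite[2002]{kim} or Chung, Lu, Dewey and Galas \cite[2003]{chung}. If
edges can also be deleted, then degrees move in both directions. The
equation for the frequency of degree $d$ involves that of degree $d+1$,
and the usual induction over $d$ breaks down.

Backhausz and M\'ori \cite[2015]{dup} overcame this difficulty for a
model with duplication and erasure, and found an almost sure limiting
degree distribution with stretched exponential decay. Their proof starts
with an auxiliary version of the model whose components are cliques. The
clique frequencies are squeezed between two monotone approximation
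schemes by means of a martingale lemma from \cite{publ}, and the limits
of the two schemes are shown to agree. A coupling, with estimates for
the vertices where the two versions differ, carries the result over to
the main model. The limit is then computed from a differential equation.

Th\"ornblad \cite[2015]{th} shortened one part of this argument in a
related model of disjoint cliques, replacing the upper scheme by Fatou's
lemma. His proof still relies on the cliques, the lower scheme and the
martingale lemma. Lo, Reinert and Zhang \cite[2025]{lrz} adapted the
lemma to deletion models without clique structure, and obtained bounds
for the frequency of isolated vertices.

Another line of work counts stars, which amounts to computing the
factorial moments of the degrees. Hermann and Pfaffelhuber
\cite[2016]{hp} derived triangular recursions for the star counts of the
partial duplication graph, which has no erasure step. They used
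martingales to find the almost sure behavior of stars, cliques and the
transitivity ratio. Backhausz and M\'ori \cite[2016]{further} derived
such a recursion for a time change of Th\"ornblad's model, in order to
bound the maximal degree. In the critical case their computation already
shows the cancellation and the constant $(r+1)!$ that appear in
\eqref{drift} and \eqref{mean} below. For recent results on degrees and
star counts in a duplication model without erasure, see Dey, Maitra,
Manthripragada and Terlov \cite[2026]{dmmt} and the sequel
\cite[2026]{dmmt2}.

In this paper we take the star recursion from \cite{hp,further} and show
that, in the model of \cite{dup}, it is enough to give the whole degree
distribution. We work with the main model directly, so cliques,
approximation schemes and coupling are not needed. The tail asymptotics
come from Laplace's method, as in \cite{dup}, but a change of variable
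reduces the estimates to one use of dominated convergence. Besides
calculus, we only use the convergence of $L^2$-bounded martingales,
Kronecker's lemma and the method of moments.

\section{Definition of the model and main results}

Let $G_0$ be a single vertex. For $n\ge1$, the graph $G_{n-1}$ has $n$
vertices, and $G_n$ is obtained from it as follows. Draw vertices $u$
and $v$ of $G_{n-1}$ uniformly and independently; they may coincide.
\emph{Duplication} adds a vertex $w$ and joins it to $u$ and to every
neighbor of $u$. This is followed by \emph{erasure}, for which
\cite{dup} considers two rules.

\textit{Version 1.} Every edge between $v$ and a vertex other than $w$
is removed.

\textit{Version 2.} Every edge at $v$ is removed.

Version 1 is the main model, and version 2 is the auxiliary one. All
statements and proofs below apply to both without change. The four
theorems are due to Backhausz and M\'ori \cite{dup}, and the first three
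together form their main result.

\begin{theorem}\label{conv}
Let $X[n,d]$ count the vertices of $G_n$ whose degree is $d$. There are
positive constants $c_d$ such that, with probability $1$,
\[
\lim_{n\to\infty}\frac{X[n,d]}{n+1}=c_d\qquad(d\ge0).
\]
They solve the equations
\begin{equation}\label{rec}
c_0=\frac{1+c_1}{3},\qquad
c_d=\frac{d+1}{2d+3}\bigl(c_{d-1}+c_{d+1}\bigr)\quad(d\ge1).
\end{equation}
\end{theorem}

The limit is a probability distribution with an explicit form.

\begin{theorem}\label{int}
The constants $c_d$ add up to $1$, and
\[
c_d=(d+1)\int_0^\infty\frac{y^de^{-y}}{(1+y)^{d+2}}\,dy\qquad(d\ge0).
\]
\end{theorem}

Its decay is stretched exponential.

\begin{theorem}\label{asymp}
As $d\to\infty$, the ratio of $c_d$ and
$(e\pi)^{1/2}\,d^{1/4}\,e^{-2\sqrt d}$ tends to $1$.
\end{theorem}

Our argument also gives the clustering result of \cite{dup} in a few
more lines. The \emph{global clustering coefficient} is three times the
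number of triangles, divided by the number of paths of length $2$. The
\emph{local} coefficient of a vertex is the fraction of adjacent pairs
among all pairs of its neighbors, and it is $0$ if the degree is below
$2$. Its mean over the vertices is the \emph{average clustering
coefficient}.

\begin{theorem}\label{clust}
With probability $1$, the global and the average clustering coefficients
of $G_n$ tend to $1$ and to $1-c_0-c_1$, respectively.
\end{theorem}

\section{Proofs}

\subsection*{Preliminaries}
We begin with two standard facts, in the forms we need. The first is a
strong law of large numbers.

\begin{lemma}\label{slln}
Let $(\eta_n)_{n\ge1}$ be adapted to a filtration
$(\mathcal F_n)_{n\ge0}$, with $E\eta_n^2=O(\sqrt n)$. Assume that
$E(\eta_n\mid\mathcal F_{n-1})=a_n-\rho_n$, where $a_n\to a$ a.s.\ and
$E|\rho_n|=O(1/n)$. Then $(\eta_1+\dots+\eta_n)/n\to a$ a.s.
\end{lemma}

\textbf{Proof.}
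The series $\sum_n\bigl(\eta_n-E(\eta_n\mid\mathcal F_{n-1})\bigr)/n$
converges a.s., because its partial sums form an $L^2$-bounded
martingale. So does $\sum_n\rho_n/n$, because
$\sum_nE|\rho_n|/n<\infty$. Hence $\sum_n(\eta_n-a_n)/n$ converges a.s.
By Kronecker's lemma $\frac1n\sum_{j\le n}(\eta_j-a_j)\to0$, while
$\frac1n\sum_{j\le n}a_j\to a$. \qed

\medskip
The second is a case of the method of moments
\cite[Theorems 30.1 and 30.2]{bill}, which says the following. If real
random variables $Z_n$ and $Z$ have finite moments, $EZ_n^k\to EZ^k$ for
every $k$, and $\sum_kEZ^k\,x^k/k!$ has a positive radius of
convergence, then $Z_n\to Z$ in distribution. We combine it with the
classical device of taking signed square roots.

\begin{lemma}\label{mom}
Let $D_n$ and $D$ be nonnegative integer valued random variables with
finite moments. If $E\binom{D_n}{r}\to E\binom Dr=(r+1)!$ for every
$r\ge0$, then $P(D_n=d)\to P(D=d)$ for every $d$.
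\end{lemma}

\textbf{Proof.}
Powers are linear combinations of binomial coefficients, so
$ED_n^r\to ED^r$. From
$D^r\le r!\binom{D+r}{r}=r!\sum_{j=0}^r\binom rj\binom Dj$ we get
\[
ED^r\le2^r\,r!\,(r+1)!\le2^r(2r)!.
\]
Let $\sigma$ be an independent uniform random sign. Then
$Z_n=\sigma\sqrt{D_n}$ and $Z=\sigma\sqrt D$ have vanishing odd moments,
and their moments of order $2r$ are $ED_n^r$ and $ED^r$. Thus $Z_n\to Z$
in distribution, and the same holds for their squares. \qed

\subsection*{Asymptotic number of stars}
An \emph{$r$-star} is a vertex, called the center, together with a set
of $r$ of its neighbors, called the leaves. Edges between the leaves are
ignored. The number of $r$-stars in $G_n$ is
\[
S[n,r]=\sum_{d\ge0}\binom dr X[n,d].
\]
In particular, $S[n,0]=n+1$, and $S[0,r]=0$ for $r\ge1$.

\begin{prop}\label{stars}
For every $r\ge0$ we have $S[n,r]/n\to(r+1)!$ almost surely.
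\end{prop}

\textbf{Proof.}
Let $\mathcal F_n$ be generated by the first $n$ steps. Fix $r\ge1$ and
consider step $n$. Below, $x$ runs over the $n$ vertices of $G_{n-1}$,
and $d_x$ is its degree in $G_{n-1}$. Write
\[
\eta_n=S[n,r]-S[n-1,r]=B_n-A_n-C_n.
\]
Here $B_n$ is the number of new $r$-stars created by the duplication,
while $A_n$ and $C_n$ are the numbers of old and of new $r$-stars
destroyed by the erasure.

An old star is destroyed exactly when $v$ is one of its $r+1$ vertices.
Therefore
\[
E(A_n\mid\mathcal F_{n-1})=\frac{r+1}{n}\,S[n-1,r].
\]
Vertex $x$ is joined to $w$ with probability $(d_x+1)/n$, and then it is
the center of $\binom{d_x}{r-1}$ new stars. In addition, $w$ is the
center of $\binom{d_u+1}{r}$ new stars. Since
$(d+1)\binom d{r-1}=r\binom{d+1}r$, we obtain
\begin{equation}\label{born}
\begin{split}
E(B_n\mid\mathcal F_{n-1})&=\frac{r+1}{n}\sum_x\binom{d_x+1}{r}\\
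&=\frac{r+1}{n}\bigl(S[n-1,r]+S[n-1,r-1]\bigr).
\end{split}
\end{equation}
In the difference the terms with $S[n-1,r]$ cancel, leaving
\begin{equation}\label{drift}
E(\eta_n\mid\mathcal F_{n-1})=(r+1)\,\frac{S[n-1,r-1]}{n}-\rho_n,
\end{equation}
where $\rho_n=E(C_n\mid\mathcal F_{n-1})\ge0$.

The proposition is trivial for $r=0$. By \eqref{drift} and Lemma
\ref{slln}, it passes from $r-1$ to $r$ once we check that
$E\rho_n=O(1/n)$ and $E\eta_n^2=O(\sqrt n)$. For this purpose, drop
$\rho_n$ from \eqref{drift}, take expectations and sum over the steps.
Induction on $r$ gives
\begin{equation}\label{mean}
ES[n,r]\le(r+1)!\,(n+1)\qquad(n,r\ge0).
\end{equation}

A new star consists of $w$ and $r$ old vertices, and it can be destroyed
only if $v$ is one of the latter. As $v$ is drawn independently of $u$,
we have $E\rho_n=EC_n\le\frac rn\,EB_n$. This is $O(1/n)$ by
\eqref{born} and \eqref{mean}.

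Finally, no degree exceeds $K_n=1+\max_xd_x$ during step $n$. So any
vertex is the center of at most $K_n^r$ stars, and a leaf of at most
$K_n\cdot K_n^{r-1}$ stars. Applying this to $v$ and to $w$, we see that
$A_n$ and $B_n-C_n$ both lie between $0$ and $2K_n^r$; hence
$|\eta_n|\le2K_n^r$. Now $K_n^{4r}\le\sum_x(d_x+1)^{4r}$, and this sum is
a fixed linear combination of $S[n-1,0],\dots,S[n-1,4r]$. By
\eqref{mean},
\begin{equation}\label{max}
EK_n^{2r}\le\bigl(EK_n^{4r}\bigr)^{1/2}=O(\sqrt n),
\end{equation}
so $E\eta_n^2=O(\sqrt n)$, as required. \qed

\begin{remark}
The two erasure rules differ only in the fate of the edge $vw$. Within a
step this affects only $C_n$, for which we used nothing but an upper
bound. This is why the versions need not be compared.
\end{remark}

\subsection*{Asymptotic degree distribution in both versions}
It remains to exhibit a distribution with binomial moments $(r+1)!$, and
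to read off its properties.

\medskip
\textbf{Proof of Theorems \ref{conv} and \ref{int}.}
Put $q=q(y)=y/(1+y)$, and define positive numbers
\begin{equation}\label{def}
c_d=\int_0^\infty q^{d+1}e^{-y}\,dy\qquad(d\ge-1).
\end{equation}
Since $\sum_{d\ge0}\binom drq^{d+1}=\bigl(q/(1-q)\bigr)^{r+1}=y^{r+1}$,
we have
\[
\sum_{d\ge0}\binom drc_d=\int_0^\infty y^{r+1}e^{-y}\,dy=(r+1)!
\qquad(r\ge0).
\]
The case $r=0$ shows that $(c_d)_{d\ge0}$ is the distribution of a
random variable $D$.

Fix a realization of $(G_n)$ for which the limit in Proposition
\ref{stars} holds for all $r$; almost every realization has this
property. Let $D_n$ be the degree of a uniformly chosen vertex of the
fixed graph $G_n$. Then $E\binom{D_n}r=S[n,r]/(n+1)\to(r+1)!$, and Lemma
\ref{mom} yields $X[n,d]/(n+1)\to c_d$ for all $d\ge0$.

We have $q'=(1+y)^{-2}=(1-q)^2$. Thus, for $d\ge0$, integration by parts
in \eqref{def} gives
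\[
c_d=(d+1)\int_0^\infty q^d(1-q)^2e^{-y}\,dy
=(d+1)(c_{d-1}-2c_d+c_{d+1}).
\]
The first equality is the formula of Theorem \ref{int}. The second,
together with $c_{-1}=1$, gives \eqref{rec}. \qed

\medskip
\textbf{Proof of Theorem \ref{asymp}.}
Let $t=y+\frac12$. The power series of the logarithm shows that, for
$t>\frac12$,
\[
-\log q=\log\frac{1+1/(2t)}{1-1/(2t)}=\frac1t+h(t),
\]
where $h\ge0$, and $h(t)=O(t^{-3})$ as $t\to\infty$. With
$m=(d+1)^{1/4}\ge1$, formula \eqref{def} becomes
\[
c_d=\sqrt e\int_{1/2}^\infty
\exp\Bigl(-t-\frac{m^4}{t}-m^4h(t)\Bigr)\,dt.
\]
Substituting $t=m^2e^{s/m}$ we get
\[
\frac{c_d}{\sqrt e\,m\,e^{-2m^2}}=\int_{-m\log(2m^2)}^\infty
\exp\Bigl(\frac sm-2m^2\Bigl(\cosh\frac sm-1\Bigr)-m^4h(t)\Bigr)\,ds.
\]
The integrand is at most $e^{|s|-s^2}$, because $\cosh z-1\ge z^2/2$.
For fixed $s$ it tends to $e^{-s^2}$ as $m\to\infty$, because
$m^4h(t)=O(m^{-2})$. By dominated convergence the right-hand side tends
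to $\sqrt\pi$. Since $m\,e^{-2m^2}\sim d^{1/4}e^{-2\sqrt d}$, the
theorem follows. \qed

\medskip
\textbf{Proof of Theorem \ref{clust}.}
Let $T_n$ be the number of triangles in $G_n$. Write
$T_n-T_{n-1}=B_n-A_n-C_n$ as in the proof of Proposition \ref{stars},
now counting triangles. If $\tau_x$ is the number of triangles of
$G_{n-1}$ containing $x$, then $A_n=\tau_v$ and
$B_n=\tau_u+d_u\le\binom{d_u+1}2$. Hence
\[
E(B_n-A_n\mid\mathcal F_{n-1})=\frac{S[n-1,1]}{n}\to2\quad\text{a.s.}
\]
As before, $EC_n\le\frac2n\,EB_n=O(1/n)$ by \eqref{mean}, and
$E(T_n-T_{n-1})^2\le EK_n^4=O(\sqrt n)$ by \eqref{max}. Lemma \ref{slln}
gives $T_n/n\to2$ a.s. Since $S[n,2]/n\to6$, the global clustering
coefficient $3T_n/S[n,2]$ tends to $1$.

It also follows that only $S[n,2]-3T_n=o(n)$ of the $2$-stars have
nonadjacent leaves. So all but $o(n)$ vertices of degree at least $2$
have local coefficient $1$. By Theorem \ref{conv}, the average
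clustering coefficient tends to $1-c_0-c_1$ almost surely. \qed

\end{document}
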